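# Infinitely many scaling regimes in a simple aging model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a particle hopping in a quenched random energy landscape makes no jump between the times $t_w$ and $t_w+t$. Its disorder average is obtained in every dimension $d$, without the partial equilibrium approximation. We prove the two scaling regimes predicted by Rinn, Maass and Bouchaud, find the exact scaling functions, and show that there are no further regimes away from one marginal line of parameters. For $d\ge2$ we then treat a single finite sample. Once the number of explored states exceeds the square root of the total number by a power, the second regime splits into infinitely many. Their exponents are random and dense in an interval.

---

A glass remembers the time $t_w$ for which it has aged, and its relaxation times grow with $t_w$ [1]. Mean-field spin glasses suggest that there can be a whole hierarchy of such times, each with its own scaling function [2]. It is natural to ask how much of this structure can arise from activated hopping alone.

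Rinn, Maass and Bouchaud [3,4] argued that a trap model with quenched energies has two relaxation times, $t_w^{\mu_1}$ and $t_w^{\mu_2}$. They assumed that the particle equilibrates on the sites it has visited, which is known not to be exact [3,5]. Building on Ref. [6], Ben Arous and Černý proved the first regime in $d=1$ [7]. It has also been proved in higher dimensions [8] and on other graphs [9] when the rates do not depend on the target site, but the second regime is then absent. For general rates in $d\ge2$, the scaling limit of the trajectory is known [10], and so is the probability of occupying the same site at two times [11]. Neither resolves the short excursions responsible for the two relaxation times. To our knowledge the second regime has not been proved in any dimension. A continuous hierarchy of times was found for the annealed trap model exactly at its glass temperature [12].

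In this Letter we derive both regimes from the master equation, with their exact scaling functions. We also show that the second regime is an average over a much richer structure, which becomes visible in a finite sample well before it equilibrates.

Take a periodic cubic lattice with $N$ sites in $d\ge1$ dimensions. The depths $\tau_i=e^{-E_i/T}\ge1$ are independent, with density $\theta\tau^{-1-\theta}$ and $0<\theta=T/T_{\rm g}<1$. The particle jumps to a neighboring site at the rate

$$w_{ij}=c_{ij}/\tau_i,\qquad c_{ij}=(\tau_i\tau_j)^\alpha,\qquad 0<\alpha<1. \tag{1}$$

We regard the $c_{ij}\ge1$ as conductances and put $W_i=\sum_jw_{ij}$. The initial site is uniformly distributed, and we write the probability of being at $i$ as $\tau_iu_i/N$. The probability of no jump in a given sample, and its disorder average, are

$$\Pi_\tau(t_w+t,t_w)=\frac1N\sum_i\tau_iu_i(t_w)e^{-tW_i},\qquad \Pi=\langle\Pi_\tau\rangle=\langle\tau_0u_0(t_w)e^{-tW_0}\rangle. \tag{2}$$

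We need a resistance scale $\rho$, a depth scale $g$, and a scale $S$ for the number of explored sites:

$$\rho=\begin{cases}t_w^{\theta/(1+\theta)},&d=1,\\ \langle R(t_w^{\theta/2})\rangle,&d=2,\\ 1,&d\ge3,\end{cases}\qquad g=\frac{t_w}{\rho},\qquad S=g^\theta. \tag{3}$$

Here $R(r)$ is the resistance from the origin to the boundary of the square of half-side $r$. We shall see that its mean is of order $\ln r$. Hence $S=t_w^{\gamma+o(1)}$, with $\gamma=\theta/(1+\theta)$ in $d=1$ and $\gamma=\theta$ otherwise.

All limits are taken as $t_w\to\infty$ with $N/S\to\infty$, the samples being cut from one infinite landscape. The sign $\simeq$ means that the ratio tends to one, and $o_P$, $O_P$ denote orders in probability. Constants $C$ do not depend on $t_w$, $N$ or the depths.

Our approach is to compute $u_0$ with the depths of the origin and its neighbors prescribed, however improbable they are. We call these $2d+1$ sites the *star*, denote one neighbor by $1$, and write $\langle\ldots\rangle_*$ for the average at fixed star. Put $H=(g/S)\langle u_0(t_w)\rangle_*$. We shall prove that, for every $0<\varepsilon<1$,

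$$H\le C_\varepsilon\Delta^{1-\varepsilon},\qquad \Delta=\min\Bigl(1,\ \frac g{\tau_0},\ \frac g{\tau_1}+\frac1{c_{01}}\Bigr). \tag{4}$$

We shall also find the limit of $H$ along three types of sequences of stars.

- Type 0: all depths are $o(g)$.
- Type 1: $\tau_0/g\to m\in(0,\infty)$, and the other depths are fixed. We set $M=m$.
- Type 2: as in type 1, except that $\tau_1\to\infty$ with $\tau_1/g\to n\in[0,\infty)$. We set $M=m+n$.

The respective limits are

$$H\to h_0,\qquad H\to\langle h_1(M)\rangle_*,\qquad H\to\langle h_2(M)\rangle_*. \tag{5}$$

For $d\ge2$, the random variable $(g/S)u_0(t_w)$ itself converges in mean to $h_0$, $h_1(M)$ or $h_2(M)$, where

$$h_k(M)=h_0\frac{K_k}{M}\int_0^1dv\,(1-v)^{\theta-1}e^{-K_kv/M},\qquad h_0=\frac1{\lambda\Gamma(\theta)},\qquad \lambda=\frac{\pi\theta\,\langle K_1^{1-\theta}\rangle}{\sin\pi\theta}. \tag{6}$$

In $d=2$, $K_1=K_2=1$. In $d\ge3$, $K_1$ is the conductance from the short-circuited star to infinity, and $K_2$ is that of the short-circuited union of the stars of $0$ and $1$.

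In $d=1$ one has $h_1=h_2$ and $h_0=h_1(0)>0$. Here $h_1(M)$ is the inverse Laplace transform, at time 1, of

$$z^{-2\gamma}\Bigl\langle\frac{ZK}{K+z^{1-\gamma}M}\Bigr\rangle,\qquad Z=\int\varphi\,dx,\quad K=\frac1{\varphi(0)}. \tag{7}$$

The function $\varphi$ is the bounded solution of $-\varphi''/\langle1/c_{01}\rangle+\nu\varphi=\delta(x)$. The random measure $\nu$ is that of Ref. [6], with Poisson atoms of mass $m$ and intensity $\theta m^{-1-\theta}dm\,dx$.

The proof of (4) and (5) has four steps, and it uses standard facts on electrical networks [13]. Put $s=z/t_w$ and

$$Q(f,f')=s\sum_i\tau_if_if'_i+\sum_{\text{bonds}}c_{ij}(f_i-f_j)(f'_i-f'_j).$$

By the master equation, the Laplace transform $U$ of $u$ obeys $Q(U,f)=\sum_if_i$ for all $f$. The Green function $\phi$ is defined by $Q(\phi,f)=f_0$, so $U_0=\sum_i\phi_i$.

Let $\|f\|^2$ be $Q(f,\bar f)$ at $z=1$. In any sector $|z|\ge z_0>0$, $|\arg z|\le\pi-\varepsilon$,

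$$\|f\|^2\le C|Q(f,\bar f)|,\qquad |Q(f,f')|\le C|z|\,\|f\|\,\|f'\|.$$

For real $z>0$, $\phi$ is the potential of a unit current that enters at the origin and leaks to ground through conductances $s\tau_i$. Then $0\le\phi_i\le\phi_0$, no bond carries a current above one, and $1/\phi_0=\min\{Q(\eta,\eta):\eta_0=1\}$. Constants in statements about real $z$ may depend on $z$.

*In the first step* we bound $U_0$ and $\phi_0$ without conditioning. Let $B$ be a box of side $\lceil S^{1/d}\rceil$ containing the origin. Since $c_{ij}\ge1$, the resistance inside $B$ between any two of its sites is at most $C\rho$. Comparing $f_0$ with the value at the deepest site of $B$ gives

$$|f_0|^2\le Y\|f\|_B^2,\qquad Y=C\bigl(\rho+t_w/\max_B\tau\bigr), \tag{8}$$

where $\|f\|_B^2$ contains only the terms inside $B$. Since ${\rm Prob}(\max_B\tau<g/y)\le e^{-y^\theta}$, we have $\langle Y^q\rangle\le C_q\rho^q$ for all $q\ge1$. For real $z$, (8) gives $\phi_0\le CY$.

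Now $\|U\|^2\le C\sum_i|U_i|$. Translation invariance, (8) and the Schwarz inequality yield $\langle|U_0|\rangle^2\le C\langle Y\rangle S\langle|U_0|\rangle$. Thus, throughout the sector,

$$\langle|U_0|\rangle\le CS\rho,\qquad\langle|U_0-U_1|^2\rangle\le CS\rho. \tag{9}$$

For real $z$ we follow Moser and test with a power: $\sum_iU_i^q=Q(U,U^q)\ge C_q^{-1}\|U^{(q+1)/2}\|^2$. Then (8) gives $\langle U_0^{q+1}/Y\rangle\le C_qS\langle U_0^q\rangle$, and Hölder's inequality gives the first of the bounds

$$\langle U_0^q\rangle\le C_q(S\rho)^q,\qquad \langle\min(1,1/\phi_0)^p\rangle\le C\rho^{-p},\quad p=1+\theta/2. \tag{10}$$

The second bound is trivial for $d\ge3$. For $d\le2$ we use a first-passage distance, as in Ref. [14]. Call a site *tame* if its depth is at most a large constant $\tau_*$, and *wild* otherwise. Let $\ell_i$ be the least number of bonds with two tame ends on a path from $0$ to $i$. A self-avoiding path of $k$ steps with fewer than $k/2$ such bonds contains at least $k/4$ wild sites. Such a path exists with probability at most $2(4d)^k\tau_*^{-\theta k/4}$. Therefore, except with probability $Ce^{-r}$, we have $|i|/2\le\ell_i\le|i|$ at all lattice distances $|i|\ge r$.

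A function of $\ell$ varies only across bonds with $c_{ij}\le\tau_*^2$. Incidentally, $\ell$ then changes at a bounded rate along a trajectory, so the particle cannot reach infinity in finite time. The infinite lattice is thus the limit $N\to\infty$ at fixed times, and our results for $\Pi$ hold there too.

In $d=1$ choose $\eta=(1-2\ell/r)_+$ with $\ln^2\rho\le r\le\rho$. A sum of $k$ depths exceeds $y$ with probability at most $Cky^{-\theta}$. Hence $Q(\eta,\eta)\le C/r$, except with probability $C(r/\rho)^{1+\theta}$. Summation over dyadic $r$ gives (10).

In $d=2$ let $\eta$ fall from 1 to 0, linearly in $\ln\ell$, between $\ell=r$ and $\ell=r^2$. Its bond energy is at most $C/\ln r$, except with probability $Ce^{-r}$. Together with $c_{ij}\ge1$, this shows that $\langle R(r)\rangle$ is of order $\ln r$. For $r=t_w^{\theta/8}$, the site term of $Q(\eta,\eta)$ is at most $z/\rho$, except with probability $Cr^4/S$. This again gives (10).

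*In the second step* we prescribe the star. Let $D$ be the smallest set that contains the star and every wild site within distance 2 of $D$. Let $D'$ consist of $D$ and its neighbors. We form a reference landscape $\tau^\circ$ by redrawing the depths in $D$, conditioned to be tame, and mark its quantities by a circle. The pair $(D,\tau^\circ)$ does not depend on the depths in the star. With $p_*=\tau_*^{-\theta}$, any $F\ge0$ satisfies

$$\langle\mathbf 1_{D=A}F(\tau^\circ)\rangle_*\le p_*^{|A|-2d-1}(1-p_*)^{-|A|}\langle F\rangle. \tag{11}$$

There are at most $C_d^k$ possible sets $A$ of size $k$. For large $\tau_*$, the bounds of the first step therefore hold in the reference landscape at the sites of $D'$, even when multiplied by powers of $|D|$.

Given $f$, let $\tilde f$ equal $f_0$ on $D'$ and $f$ elsewhere. It is constant across all altered bonds, so

$$Q^\circ(f,\phi)=\chi f_0+Q^\circ(f-\tilde f,\phi),\qquad \chi=1-s\sum_{i\in D}(\tau_i-\tau_i^\circ)\phi_i. \tag{12}$$

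The set $D'$ is connected, and the reference landscape is tame on $D'$ and its neighbors. Hence

$$\|f-\tilde f\|_\circ^2\le C|D|^2\sum_{\text{bonds in }D'}|f_i-f_j|^2.$$

Let $V$ be the reference Green function at $z=1$, so that $\|V\|_\circ^2=V_0\le Y^\circ$. Since $\tau^\circ\le\tau_*\tau$,

$$\|\phi\|_\circ^2\le C\|\phi\|^2\le C|\phi_0|\le C\sqrt{V_0}\,\|\phi\|_\circ.$$

Thus $\|\phi\|_\circ^2$ and $|\phi_0|$ are at most $CV_0$. Putting $f=\tilde V$ in (12) gives $|\chi|\le C|z||D|$. Putting $f=U^\circ$ and using (9) then gives

$$\langle|U_0-\chi U_0^\circ|\rangle_*\le C|z|\rho\sqrt S,\qquad \langle|U_0|\rangle_*\le C|z|S\rho, \tag{13}$$

uniformly in the star and in the sector. For real $z$, (10) shows in addition that $U_0/S\rho$ is uniformly integrable.

For real $z$, $\phi_i/\phi_0$ is the Laplace transform of the law of the time needed to reach $0$ from $i$. The particle must first reach $D'$, and until then it moves as in the reference landscape. Therefore

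$$J\equiv U_0/\phi_0\le\sum_{j\in D'}U_j^\circ/G_j^\circ,$$

where $G_j^\circ$ is the diagonal Green function at $j$. Tameness gives $1/G_j^\circ\le C$. By (10), (11) and Hölder's inequality, $J/S$ has a bounded moment of some order above one, uniformly in the star. Grounding only site $0$, or only site $1$, shows that $\phi_0\le C\min(t_w/\tau_0,\ t_w/\tau_1+1/c_{01})$. With (13), we conclude that $\langle U_0\rangle_*\le CS\rho\Delta$.

We return to real time through

$$\frac gS\,u_0(vt_w)=\frac1{2\pi i}\int dz\,e^{zv}\frac{U_0}{S\rho}. \tag{14}$$

The contour consists of the rays $\arg z=\pm3\pi/4$, $|z|\ge1$, and the unit arc through $z=1$. Let $f(v)\ge0$ be the average of (14) at fixed star. By (13), each derivative of $f$ is bounded on $[1,2]$. The bound at $z=1$ gives $\int_1^2f\,dv\le C\Delta$. Taylor's formula and the equivalence of norms on polynomials of degree below $k$ then give $f(1)\le C_k(\Delta/\kappa+\kappa^k)$ for $0<\kappa\le1$. The choice $\kappa=\Delta^{1/(k+1)}$ proves (4).

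*In the third step* we evaluate $\chi$ for real $z$. Since $\phi_i=O_P(\rho)$, we have $\chi\to1$ in probability for type 0. This applies in particular to a typical star. So $U_0^\circ/S\rho=\zeta+o_P(1)$, where $\zeta$ is the value of $U_0/S\rho$ when the star is redrawn without conditioning.

For types 1 and 2, the bound $|\phi_0-\phi_1|\le1/c_{01}$ gives $\chi=1-zM\phi_0/\rho+o_P(1)$. We claim that

$$\frac{\phi_0}\rho=\frac1{\mathcal K+zM}+o_P(1),\qquad\text{and hence}\qquad \frac{U_0}{S\rho}=\frac{\zeta\,\mathcal K}{\mathcal K+zM}+o_P(1). \tag{15}$$

Here $\mathcal K$ is $K_1$ or $K_2$ for $d\ge3$, and is the unconditioned value of $\rho/\phi_0$ for $d\le2$.

For $d\le2$, put $f=\phi^\circ$ in (12). Its gradients are at most one, so $\phi_0=\chi\phi_0^\circ+O_P(\sqrt\rho)$. Applied to a typical star, this identifies $\phi_0^\circ/\rho$ with $1/\mathcal K$ up to $o_P(1)$. Applied to the prescribed star, it gives (15).

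For $d\ge3$, the spatial mean $\bar\phi=U_0/N$ tends to zero in probability, and we may pass to a subsequence where it does so almost surely. The Sobolev inequality bounds the $\ell^{2d/(d-2)}$ norm of $\phi-\bar\phi$ by $C\sqrt{\phi_0}$. So $\phi$ is bounded, and each of its pointwise limits vanishes at infinity. Let $P$ be the short-circuited set in the definition of $K_k$. The limit is constant on $P$, because the conductances at the deep sites diverge while their currents stay bounded. It is harmonic outside $P$. By the maximum principle it is a multiple of the equilibrium potential of $P$. The current balance on $P$ reads $1=(zM+K_k)\phi_0$, which is (15).

Next we show that $\mathcal K\to1$ in $d=2$, using the Courant–Lebesgue argument. Suppose a function has bond energy at most $E$. By the Markov and Schwarz inequalities, it varies by at most $C\sqrt E$ on two thirds of the square contours with half-side between $r/2$ and $r$. The same holds for a family of $r$ parallel segments of length $O(r)$.

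Apply this to the potential of a unit current from $0$ to the boundary of the square of half-side $r$, for which $E=R(r)\le C\ln r$. Any contour of half-side below $r/2$ lies between two good contours joined by a good segment. By the maximum principle, the potential varies on it by $O(\sqrt{\ln r})$. Cut the square along such contours into $k$ shells. By Green's identity, the resistance $R_l$ of a shell is the difference of weighted means of the potential over its two boundaries. Hence

$$R(r)=\sum_{l=1}^kR_l+O(k\sqrt{\ln r}).$$

Each $R_l$ is bounded by a constant times one plus the logarithm of the ratio of its radii, and nonadjacent shells are independent. With equal ratios, the sum has variance $O(\ln^2r/k)$ as $r\to\infty$. Since $k$ is arbitrary, $R(r)/\langle R(r)\rangle\to1$ in probability. The case $k=2$ shows that replacing $r=t_w^{\theta/2}$ by $t_w^{\theta/2\pm\varepsilon}$ changes $R$ by at most $(C\varepsilon+o(1))\rho$.

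For $r=t_w^{\theta/2-\varepsilon}$, use this potential, normalized, as a trial function. It gives $1/\phi_0\le1/R(r)+O_P(t_w^{-2\varepsilon/\theta})$. For the opposite bound let $r^2/S\to\infty$ slowly. Since $\sum_i\phi_i=O_P(S\rho)$, there is a good contour for $\phi$ on which $\phi=o_P(\rho)$. The maximum principle gives $\phi_0\le R(r)+o_P(\rho)$. Letting $\varepsilon\to0$, we obtain $\mathcal K\to1$ in probability.

*In the fourth step* we determine $\zeta$. Let first $d\ge2$. By (9), a fixed translation changes $\zeta$ by $o(1)$ in mean square. Averaging over many translations and using the law of large numbers, we see that $\zeta$ and $\zeta^2$ become uncorrelated with every fixed bounded function of the landscape.

Conservation of probability reads $s\langle\tau_0U_0\rangle=1$. We substitute $\tau_0=gm$ and use (15). Dominated convergence applies because $\langle U_0\rangle_*\le CS\rho\min(1,1/m)$, and it gives

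$$1\simeq\langle\zeta\rangle\,z\theta\int_0^\infty\frac{dm}{m^\theta}\Bigl\langle\frac{K_1}{K_1+zm}\Bigr\rangle=\lambda z^\theta\langle\zeta\rangle.$$

The function $\langle\zeta\rangle$ is convex in $z$, so its derivative converges as well. On the other hand, $-\partial_s\langle U_0\rangle=\langle\tau_0U_0^2\rangle$. Fatou's lemma and (15) now give

$$\frac{\theta}{\lambda z^{1+\theta}}\ \ge\ \limsup\langle\zeta^2\rangle\;\theta\int_0^\infty\frac{dm}{m^\theta}\Bigl\langle\frac{K_1^2}{(K_1+zm)^2}\Bigr\rangle=\theta\lambda z^{\theta-1}\limsup\langle\zeta^2\rangle.$$

The variance of $\zeta$ therefore vanishes, and $\zeta\to z^{-\theta}/\lambda$.

In $d=1$ put $x=i/S$, and note that $S=\rho$. The measures $g^{-1}\sum_i\tau_i\delta_{i/S}$ converge in law to $\nu$. The interpolated functions $\varphi(x)=\phi_i/\rho$ and $\zeta(x)=U_i/S\rho$ are tight for locally uniform convergence. Indeed, the first is $O_P(1)$ with slope at most one, and (9) bounds $\langle\zeta\rangle$ and $\langle\zeta'^2\rangle$. The rescaled currents have locally bounded variation, so the law of large numbers for $1/c_{i,i+1}$ lets us pass to the limit in Ohm's law. Any limit satisfies

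$$-\varphi''/\langle1/c_{01}\rangle+z\nu\varphi=\delta(x),\qquad-\zeta''/\langle1/c_{01}\rangle+z\nu\zeta=1.$$

A nonzero solution of the homogeneous equation has a convex modulus that diverges at one end at least. The bounded solution $\varphi$ is therefore unique. Since $\langle\zeta(x)\rangle$ is bounded, $\zeta$ must be the minimal nonnegative solution, so $\zeta(0)=\int\varphi\,dx$. Rescaling $x$ by $z^{-\gamma}$ shows that $(\zeta(0),\mathcal K)$ converges in law to $(z^{-2\gamma}Z,z^\gamma K)$. With (15), this gives (7).

We now know the limit of $U_0/S\rho$ for real $z$: in mean for $d\ge2$, and after averaging for $d=1$. By (13) and Vitali's theorem, which also holds for $L^1$-valued functions, the convergence extends to the contour in (14). Dominated convergence gives (5), since (6) is the inverse transform of $z^{-\theta}K_k/[\lambda(K_k+zM)]$. This completes the proof.

We turn to the scaling regimes, whose time scales are

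$$t_1=g^{1-\alpha},\qquad t_2=g^{1-2\alpha}.$$

These correspond to the exponents $\mu_1=\gamma(1-\alpha)/\theta$ and $\mu_2=\gamma(1-2\alpha)/\theta$ of Ref. [3]. Let $\Sigma=\sum_j\tau_j^\alpha$, summed over the neighbors of the origin. If $t/t_1\to\Lambda\in[0,\infty)$, then (2), (5) and the bound (4) with $\varepsilon<\theta$ give

$$\Pi\to F_1(\Lambda)=\theta\int_0^\infty\frac{dm}{m^\theta}\Bigl\langle h_1(m)\,e^{-\Lambda\Sigma m^{\alpha-1}}\Bigr\rangle. \tag{16}$$

Partial equilibrium replaces $h_1(m)$ by a multiple of $\langle1/(m+X)\rangle$, with $X$ stable of index $\theta$. Then $mh_1(m)$ would approach its limit as $m^{-\theta}$. The exact form (6) approaches it as $1/m$, so the approximation gives a different distribution of occupied depths.

For $t/t_1\to\infty$, at any speed, we need stars with $m=\tau_0/g\to\infty$ and fixed neighbors. At given conductances, neither $J$ nor $1/\phi_0-s\tau_0$ depends on the ground conductance $s\tau_0$. We may therefore replace it by $sg$ in the derivation of (15), which used only that the $c_{0j}$ diverge. This gives $J/S=\zeta\mathcal K+o_P(1)$ and, for the original star, $s\tau_0\phi_0\to1$ in probability.

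Now $\tau_0\phi_0$ is the transform of the return probability $P_{00}(t)$, which decreases with time by reversibility. Hence $P_{00}(t_w)\to1$ in probability. Also $J=\int e^{-st}d\mathcal N(t)$, where $\mathcal N(t)$ is the probability of having reached the origin by time $t$, summed over starting sites. We have

$$P_{00}(t_w)\,\mathcal N(t_w)\le\tau_0u_0(t_w)\le\mathcal N(t_w)\le eJ|_{z=1}.$$

Uniform integrability of $J/S$ and the continuity theorem for Laplace transforms give $mH\le C$ and $mH\to\langle ZK\rangle_*/\Gamma(1+\gamma)$. For $d\ge2$, $ZK$ stands for $K_1/\lambda$. Rescaling $m$ by $(t/t_1)^{1/(1-\alpha)}$ in (2), we find

$$\Pi\simeq\frac{\Gamma(1+\delta)}{\Gamma(1+\gamma)}\langle ZK\,\Sigma^{-\delta}\rangle\Bigl(\frac t{t_1}\Bigr)^{-\delta},\qquad\delta=\frac\theta{1-\alpha},\quad t\gg t_1. \tag{17}$$

In $d=1$, $ZK$ and $\Sigma$ are independent in this average.

For $1\le t\ll t_1$, the relevant quantity is $1-\Pi$. With $\psi(y)=(1-e^{-y})/y$, we have exactly

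$$1-\Pi=2d\,\frac Sg\,t\,\langle c_{01}H\,\psi(tW_0)\rangle. \tag{18}$$

If $\alpha>\theta$, the mean of $c_{01}$ is infinite, and (18) is dominated by pairs of adjacent deep traps. This mechanism is already contained in the approximate formula of Ref. [3]. The exact result, valid in the whole range $1\le t\ll t_1$, is

$$1-\Pi\simeq\frac1SF_2\Bigl(\frac t{t_2}\Bigr),\qquad F_2(\Lambda)=2d\,\theta^2\int_0^\infty\!\frac{dm}{m^\theta}\int_0^\infty\!\frac{dn}{n^{1+\theta}}\,\langle h_2(m+n)\rangle\bigl(1-e^{-\Lambda m^{\alpha-1}n^\alpha}\bigr). \tag{19}$$

To prove it, put $\tau_0=gm$, $\tau_1=gn$ and $\Lambda=t/t_2$ in (18). We have $W_0\ge w_{01}$, and $W_0\simeq w_{01}$ for stars of type 2. By passing to subsequences, it suffices to treat three cases.

(*i*) If $\Lambda$ has a finite positive limit, (4) bounds the integrand by

$$Cm^{-\theta}n^{-1-\theta}(1+m)^{\varepsilon-1}\min(1,m^{\alpha-1}n^\alpha).$$

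Its integral over $n$ is $Cm^{-\theta/\alpha}(1+m)^{\varepsilon-1}$, which is integrable for $\varepsilon<\theta/\alpha$. Then (5) gives (19).

(*ii*) If $\Lambda\to\infty$, substitute $n=\Lambda^{-1/\alpha}n'$ and divide by $\Lambda^{\theta/\alpha}$. The same bound applies. The star is still of type 2, because $\tau_1=(t_1/t)^{1/\alpha}n'\to\infty$. Both $S(1-\Pi)$ and $F_2$ are therefore asymptotic to $c_<\Lambda^{\theta/\alpha}$.

(*iii*) If $\Lambda\to0$, then $t\ge1$ forces $\alpha<1/2$. Divide by $\Lambda$ and use $\psi\le1$. The term $1/c_{01}$ in (4) contributes at most $Cg^{2\theta-2\alpha}\langle c_{01}^\varepsilon\rangle\to0$. The rest is dominated by $C(mn)^{\alpha-\theta-1}(1+m+n)^{\varepsilon-1}$, which is integrable for small $\varepsilon$. Both $S(1-\Pi)$ and $F_2$ are asymptotic to $c_0\Lambda$.

In terms of $\mathcal M(q)=\int_0^\infty dm\,m^{q-1}\langle h_2(m)\rangle$, the amplitudes are

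$$c_<=2d\,\theta\,\Gamma\Bigl(1-\frac\theta\alpha\Bigr)\mathcal M\Bigl(1-\frac\theta\alpha\Bigr),\qquad c_0=2d\,\theta^2\frac{\Gamma(\alpha-\theta)^2}{\Gamma(2\alpha-2\theta)}\mathcal M(2\alpha-2\theta).$$

For $d\ge2$, (6) gives $\mathcal M(q)=\pi\langle K_2^q\rangle/[\lambda\,\Gamma(\theta+q)\sin\pi q]$.

If $\alpha<\theta$, we find instead

$$1-\Pi\simeq h_0\frac Sg\bigl\langle\tau_0(1-e^{-tW_0})\bigr\rangle,\qquad1\le t\ll t_1. \tag{20}$$

Indeed, $W_0\ge\tau_0^{\alpha-1}$ shows that the last average is at least $C^{-1}t^{(1-\theta)/(1-\alpha)}$. Stars containing a depth above $\kappa g$ contribute at most $Ct(\kappa g)^{\alpha-\theta}$ to it. Their relative weight is $O\bigl(\kappa^{\alpha-\theta}(t/t_1)^{(\theta-\alpha)/(1-\alpha)}\bigr)$, which vanishes if $\kappa\to0$ slowly. Since $H$ is bounded, only stars of type 0 matter, and (20) follows. For $t\gg1$ it is a constant times $(t/t_1)^{(1-\theta)/(1-\alpha)}$.

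Equations (16), (17), (19) and (20) give the leading behavior of both $\Pi$ and $1-\Pi$ for all $t\ge1$. For $\alpha\ne\theta$, the disorder average thus has no third scaling regime.

On the line $\alpha=\theta$, put $\tau_0=g^a$, $\tau_1=g^{a'}$ and $t=g^x$, with fixed $0\le x<1-\alpha$. Weighted by $c_{01}$, the law of the two depths is $\theta^2\ln^2\!g\,da\,da'$. The bound (4) removes $\max(a,a')>1$, and $H\to h_0$ inside the unit square. So (18) gives

$$1-\Pi\simeq2d\,\theta^2h_0\,\frac Sg\,t\,A(x)\ln^2g, \tag{21}$$

where $A(x)$ is the area of the part of the unit square in which $(1-\alpha)a-\alpha a'>x$. The amplitude depends continuously on $\ln t/\ln t_w$. This resembles the result of Ref. [12], but it occurs below $T_{\rm g}$.

Let us now consider a single sample, with $d\ge2$ and $\alpha>\theta$. Summing over ordered pairs of neighbors, we have

$$1-\Pi_\tau=\frac tN\sum_{(i,j)}c_{ij}\,u_i(t_w)\,\psi(tW_i). \tag{22}$$

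For $N\gg S^2$ the second regime is self-averaging: at $t=\Lambda t_2$, $S(1-\Pi_\tau)\to F_2(\Lambda)$ in probability. To see this, use the bound in case (*i*) to restrict both depths to $[\kappa g,g/\kappa]$. Then replace $gu_i/S$ by $h_2$, with $K_2$ computed in a large fixed box. Both changes are arbitrarily small in mean. What remains is a sum of $2dN$ terms with a finite range of dependence. Each is $O(S^2/N)$ and is nonzero with probability $O(S^{-2})$, so the variance is $O(S^2/N)$.

As the sample ages, $S$ passes $\sqrt N$ long before it reaches $N$. Suppose therefore that

$$N=S^{b+o(1)},\qquad1<b<2.$$

Since $\ln\tau_i$ is exponentially distributed,

$${\rm Prob}(c_{01}>y)=y^{-\theta/\alpha}\bigl[1+(\theta/\alpha)\ln y\bigr].$$

Define $c_N$ by $dN\,{\rm Prob}(c_{01}>c_N)=1$, so that $c_N=g^{\alpha b+o(1)}$. Given $c_{01}$, the ratio $\ln\tau_0/\ln(\tau_0\tau_1)$ is uniform on $[0,1]$. The ends of a bond with conductance of order $c_N$ thus have depths $g^{a+o(1)}$ and $g^{b-a+o(1)}$, with $a$ uniform on $(0,b)$.

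Call a bond *active* if both its depths are below $g$. For the strongest bonds this means $b-1<a<1$. We claim that, uniformly in $t>0$,

$$\frac{gN}{h_0Sc_N}\,\frac{1-\Pi_\tau}{t}=\sum_{(i,j)\ \rm active}\frac{c_{ij}}{c_N}\,\psi(tw_{ij})+o_P(1). \tag{23}$$

First consider the bonds with $c_{ij}\le\kappa c_N$. By (4) and $\psi\le1$, the supremum over $t$ of their contribution to either side has mean at most

$$\frac{CN}{c_N}\langle c_{01}\mathbf 1_{c_{01}\le\kappa c_N}\rangle\to C'\kappa^{1-\theta/\alpha}.$$

The remaining bonds have a bounded mean number, so it suffices to condition on one of them. With probability tending to one, both its depths diverge while the other neighboring depths stay of order one. Then $W_i\simeq w_{ij}$, and $\psi(tW_i)-\psi(tw_{ij})\to0$ uniformly in $t$. If $b-1<a<1$, the stars of both ends are of type 0, so $gu_i/S\to h_0$ in probability. If $a<b-1$ or $a>1$, then $\Delta\to0$ at both ends, so $gu_i/S\to0$. Letting $\kappa\to0$ proves (23).

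Bonds without a common site are independent. Two bonds with a common site both exceed $y$ with probability at most $y^{-\theta/\alpha}\langle\min(\tau_1,\tau_2)^\theta\rangle=2y^{-\theta/\alpha}$. This lacks the logarithm of the single-bond tail, so the mean number of adjacent pairs above $\kappa c_N$ vanishes. Rare, locally dependent events have a Poisson limit when their mean number converges and the mean number of dependent pairs vanishes [15]. Fix an orientation of the bonds. The points $(c_{ij}/c_N,\ \ln\tau_i/\ln g)$ of the active bonds then converge to a Poisson process $\{(\xi_k,a_k)\}$ with intensity

$$\frac\theta{\alpha b}\,\xi^{-1-\theta/\alpha}\,d\xi\,da,\qquad\xi>0,\quad b-1<a<1. \tag{24}$$

We order it so that $\xi_1>\xi_2>\cdots$. It has infinitely many points, and $\sum_k\xi_k<\infty$ because $\theta<\alpha$.

Let $T_k=1/w_{ij}$ for the $k$th strongest active bond. Equations (23) and (24) give, jointly in distribution for any finite set of $k$ and $\Lambda$,

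$$\frac{\ln T_k}{\ln t_w}\to\mu^{(k)}=a_k-\alpha b, \tag{25}$$

$$\frac{gN}{h_0Sc_NT_k}\bigl[1-\Pi_\tau(t_w+\Lambda T_k,t_w)\bigr]\to\xi_k(1-e^{-\Lambda})+B_k\Lambda. \tag{26}$$

Here $B_k=\sum_l\xi_l(\mathbf 1_{a_l>a_k}+\mathbf 1_{b-a_l>a_k})$ is the total weight of the slower terms. Indeed, the exponents are almost surely distinct, so at $t=\Lambda T_k$ the faster terms have $\psi\to0$ and the slower ones have $\psi\to1$.

Equation (26) is a generalized scaling form of the same kind as (19), with a scaling function that is not a power law. There is one for every $k$. The exponents $\mu^{(k)}$ are independent and uniform, and hence dense, in the interval

$$(1-\alpha)b-1<\mu<1-\alpha b. \tag{27}$$

This interval contains $\mu_2=1-2\alpha$ and shrinks to it as $b\to2$. Its upper end approaches $\mu_1=1-\alpha$ as $b\to1$. Whenever $b<1/\alpha$, infinitely many of the $T_k$ diverge with the age. This includes parameters $\alpha\ge1/2$, for which the disorder average has only one diverging time.

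In summary, we have proved that (*i*) the averaged correlation function has the scaling regimes predicted in Ref. [3], with the exact scaling functions (16) and (19), and no others for $\alpha\ne\theta$. We have also proved that (*ii*) for $d\ge2$ and $\alpha>\theta$, a single sample with $N=S^b$ states and $1<b<2$ has infinitely many regimes. Like the second regime of Ref. [3], they appear in the small probability of having moved. They occupy the upper half of the range $1\ll S\ll N$ on a logarithmic scale, and averaging over samples erases them completely. We have not treated a single infinite landscape with a fixed starting site. The volume within reach of the particle should then play the role of $N$, which suggests a similar hierarchy below four dimensions.

**References**

[1] J.-P. Bouchaud, L. F. Cugliandolo, J. Kurchan, and M. Mézard, in *Spin Glasses and Random Fields*, edited by A. P. Young (World Scientific, 1998).

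[2] L. F. Cugliandolo and J. Kurchan, J. Phys. A **27**, 5749 (1994).

[3] B. Rinn, P. Maass, and J.-P. Bouchaud, Phys. Rev. Lett. **84**, 5403 (2000); cond-mat/0001161.

[4] B. Rinn, P. Maass, and J.-P. Bouchaud, Phys. Rev. B **64**, 104417 (2001); cond-mat/0104304.

[5] E. M. Bertin and J.-P. Bouchaud, Phys. Rev. E **67**, 026128 (2003); cond-mat/0210521.

[6] L. R. G. Fontes, M. Isopi, and C. M. Newman, Ann. Probab. **30**, 579 (2002).

[7] G. Ben Arous and J. Černý, Ann. Appl. Probab. **15**, 1161 (2005); cond-mat/0210633.

[8] G. Ben Arous, J. Černý, and T. Mountford, Probab. Theory Relat. Fields **134**, 1 (2006); G. Ben Arous and J. Černý, math/0603344; L. R. Fontes and P. Mathieu, arXiv:1010.5418.

[9] R. Noda, arXiv:2412.08236.

[10] M. T. Barlow and J. Černý, Probab. Theory Relat. Fields **149**, 639 (2011); J. Černý, Electron. J. Probab. **16**, 293 (2011); J.-C. Mourrat, arXiv:1001.2459.

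[11] V. Gayrard and A. Švejda, arXiv:1309.3066.

[12] E. Bertin and J.-P. Bouchaud, J. Phys. A **35**, 3039 (2002); cond-mat/0112187.

[13] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[14] M. T. Barlow and J.-D. Deuschel, Ann. Probab. **38**, 234 (2010).

[15] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989).
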